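\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\L{{\cal L}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\F{{\cal F}}
\def\Y{{\cal Y}}
\def\BB{{\mathbb B}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\l{\lambda}
\def\e{\varepsilon}
\def\p{\partial}
\def\gh{\hat g}
\def\res{\mathop{\rm res}\nolimits}
\def\Res{\mathop{\rm Res}\nolimits}
\def\Proof{\noindent{\bf Proof.} }
\def\End{\hfill$\square$\medskip}

\begin{document}

\title{Algebraic formulas for tau-functions on Hurwitz spaces\\
and a Thomae formula for arbitrary branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We express the Bergman tau-function of an arbitrary branched covering of the Riemann sphere as a
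determinant of $a$-periods times an explicit product of derivatives of a polynomial defining the
covering. No assumption is made on the genus, the ramification or the monodromy group. In the same
generality we prove a Thomae formula, with its exact constant, for every nonvanishing even
theta-constant. Together these results give a purely algebraic formula for the Wirtinger
tau-function in every genus.

\section{Introduction}

The Bergman and Wirtinger tau-functions $\tau_B$ and $\tau_W$ are horizontal sections of flat line
bundles over Hurwitz spaces and their coverings. They were introduced by Kokotov and Korotkin
\cite{KK}, who computed them in genera $0$ and $1$ and found their absolute values in higher genus.
In genera $0$ and $1$ their answer for $\tau_W$ is algebraic, and they suggested that similar
formulas should exist in every genus.

Later the same authors found a holomorphic formula for $\tau_B$ in all genera \cite{KK2}; see also
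\cite{KKZ} and the survey \cite{Kor2}. That formula is transcendental: it is built from prime forms
and from derivatives of the theta-function at the vector of Riemann constants. For hyperelliptic
coverings much more is known. If $\l_m$ are the branch points and $\A$ is the matrix of $a$-periods
of the standard algebraic differentials, then \cite{KitKor}
\begin{equation}\label{hyp}
\tau_B=\det\A\,\prod_{m<n}(\l_m-\l_n)^{1/4}.
\end{equation}
Moreover, the Thomae formula \cite{Th} gives $\Theta[\beta](0)^8/(\det\A)^4$ as a polynomial in the
branch points. The Thomae formula has been extended to cyclic coverings \cite{BR,Nak} and to abelian
ones \cite{KZ}, up to a constant factor; for cyclic triple coverings the constant was found in
\cite{MT}. For general curves there are algebraic formulas for {\it ratios} of theta-constants
\cite{SB,Cel}, which leave the common factor undetermined. The transformation law of $\tau_B$ under a
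change of marking \cite{KKZ} indicates that $\tau_B/\det\A$ is always algebraic, but does not
identify this function.

In the present paper we extend both (\ref{hyp}) and the Thomae formula to all coverings. Let us
describe the results for an $N$-fold covering $\L$ of genus $g$ with simple branch points; the
theorems in the main text allow any ramification. The covering can be given by an equation
$$F(\l,y)=\prod_{j=1}^N(y-c_j\l^k)+\mbox{terms of lower weight}=0,\qquad \deg\l=1,\quad \deg y=k,$$
whose only singularities are nodes $Q_\nu$. Let $P_m$ be the ramification points, and put
$V=\prod_{i<j}(c_i-c_j)$ and $h=F_{\l y}^2-F_{\l\l}F_{yy}$. Let $\A$ be the square matrix of integrals
$\frac1{2\pi i}\oint\l^sy^jd\l/F_y$, where $s+kj\le k(N-1)-2$, taken over the $a$-cycles and around
the nodes. Then (Theorem \ref{TB})
\begin{equation}\label{i1}
\tau_B=V^{\frac{2kN-k-6}{6}}\,\det\A\;\prod_m\big(F_\l^3F_{yy}\big)^{\frac1{24}}(P_m)\;
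\prod_\nu\big(h^{\frac14}F_{yy}^{-\frac16}\big)(Q_\nu).
\end{equation}
Each even characteristic $\beta$ with $\Theta[\beta](0)\ne0$ gives a representation
$F=\det(y-Y_\beta(\l))$ with a symmetric polynomial matrix $Y_\beta$. We prove (Theorem \ref{TT}) that
\begin{equation}\label{i2}
\Theta[\beta](0)^8=2^{kN(N-1)}\,V^{2kN-4}\,\frac{(\det\A)^4}{J_\beta^2}\,
\prod_mF_\l(P_m)\prod_\nu\frac{h}{F_{yy}^2}(Q_\nu).
\end{equation}
If there are no nodes, $J_\beta$ is the Jacobian determinant of the map $Y\mapsto\det(y-Y)$ at
$Y_\beta$. In general the Jacobian matrix is bordered by one row and one column for each node. In the
Wirtinger tau-function the periods cancel (Theorem \ref{TW}):
\begin{equation}\label{i3}
\tau_W=V^{-\frac{k(N+1)}6}\prod_m\Big(\frac{F_{yy}}{F_\l^3}\Big)^{\frac1{24}}(P_m)\;
\prod_\nu F_{yy}^{\frac13}(Q_\nu)\prod_{\beta\ {\rm even}}J_\beta^{\frac1{4^g+2^g}}.
\end{equation}

The proofs use neither Dirichlet integrals nor the formula of \cite{KK2}. We compare the two sides
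of (\ref{i1}) on the space of all polynomials $F$, and the two sides of (\ref{i2}) on the space of
all matrices $Y$. In these spaces a given Hurwitz space appears as a stratum, usually of high
codimension. We show that the discrepancy between the two sides is holomorphic across the nodal
strata. By homogeneity it can then be evaluated on completely reducible curves.

Several of the ingredients are classical. Degeneration arguments are applied to the Thomae formula in
\cite{Fay} and to $\tau_B$ in \cite{KKZ}. The link between theta characteristics and symmetric
determinants goes back to Hesse and Dixon; see \cite{Beau}, and \cite{BV} for a construction through
the Szeg\"o kernel. For smooth plane quartics Klein \cite{Klein} related theta-constants to the
discriminant. On nets of quadrics this discriminant splits into Salmon's tact invariant and a square
(see \cite{PSV}). That case is the prototype of (\ref{i2}), and we claim no novelty for it.

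Section 2 collects the facts about plane models that we need. The Bergman tau-function is computed in
Section 3, and the theta-constants in Section 4. Section 5 contains the formula for the Wirtinger
tau-function and examples.

\section{Branched coverings and their plane models}

\subsection{The Bergman and Wirtinger tau-functions}

Let $\l:\L\to{\mathbb P}^1$ be a covering of degree $N\ge2$ by a compact Riemann surface of genus $g$.
Let $P_1,\dots,P_M$ be its ramification points, $r_m$ their indices, $\l_m=\l(P_m)$, and
$x_m=(\l-\l_m)^{1/r_m}$. As in \cite{KK}, the $\l_m$ are finite; Remark \ref{Rinf} removes this
restriction. We do not require them to be distinct. The points over $\l$ are denoted by
$\l^{(1)},\dots,\l^{(N)}$.

Fix a canonical basis of cycles $\{a_i,b_i\}$, with normalized differentials $v_i$ and period matrix
$\BB$. The Bergman kernel $B$ is the symmetric bidifferential with zero $a$-periods whose only
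singularity is
$$B=\Big(\frac1{(x-\tilde x)^2}+\frac16S_B(x)+o(1)\Big)dx\,d\tilde x,\qquad \tilde x\to x .$$
Here $S_B$ is a projective connection. Following \cite{KK}, put
\begin{equation}\label{Bm}
\B_m=-\frac1{6r_m(r_m-2)!}\Big(\frac d{dx_m}\Big)^{r_m-2}S_B(x_m)\Big|_{x_m=0},\qquad
\varpi=\sum_m\B_m\,d\l_m .
\end{equation}
The tau-functions are defined locally, up to constant factors, by
\begin{equation}\label{def}
d\ln\tau_B=\varpi,\qquad
\tau_W=\tau_B\prod_{\beta\ {\rm even}}\Theta[\beta](0)^{-\frac4{4^g+2^g}},
\end{equation}
where, for $\beta=(\beta',\beta'')\in\{0,\frac12\}^{2g}$,
\begin{equation}\label{theta}
\Theta[\beta](0)=\sum_{\mu\in\Z^g+\beta'}
\exp\big(\pi i\langle\BB\mu,\mu\rangle+2\pi i\langle\mu,\beta''\rangle\big).
\end{equation}
The function $\tau_W$ is defined where no even theta-constant vanishes. Throughout,
$\langle\cdot,\cdot\rangle$ is the standard complex bilinear form.

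We identify characteristics with square roots of the canonical bundle, so that
$\Theta[\beta](0)\ne0$ if and only if $h^0(\beta)=0$. We shall use the following description of this
identification \cite{Mum,John}. Let $\omega$ be a meromorphic differential with divisor $2Z$. For a
smooth simple loop $\gamma$ avoiding $Z$ put
\begin{equation}\label{q}
q(\gamma)=1+\big(\mbox{winding number of }\omega(\dot\gamma)\mbox{ around }0\big)\pmod2 .
\end{equation}
Then $q$ defines a quadratic form on $H_1(\L,\Z/2)$ which refines the intersection form. The
characteristic of ${\cal O}(Z)$ is given by $2\beta_i'=q(a_i)$ and $2\beta_i''=q(b_i)$.

\subsection{Admissible polynomials}

Fix $k\ge1$ and give $\l$ and $y$ the weights $1$ and $k$. Let $W_d$ be the space of polynomials of
weight at most $d$. Determinants in $W_d$ always refer to the basis of monomials. Let $\F$ be the
manifold of polynomials
$$F=\prod_{j=1}^N(y-c_j\l^k)+G,\qquad G\in W_{kN-1},\qquad V=\prod_{i<j}(c_i-c_j)\ne0 .$$
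Its coordinates are $c=(c_1,\dots,c_N)$ and the coefficients of $G$. Let $\F_c$ be the affine
subspace on which $c$ is fixed. The scaling
\begin{equation}\label{scale}
F(\l,y)\mapsto\e^{kN}F(\l/\e,y/\e^k)
\end{equation}
fixes $c$ and multiplies each coefficient of $G$ by a positive power of $\e$.

Let $C_F$ be the curve $F=0$ completed by $N$ smooth points $\infty_j$, at which $y\sim c_j\l^k$.
This curve is reduced. It is connected, since the resultant in $y$ of any two factors of $F$ has
positive degree. The discriminant of $F$ in $y$ has degree $kN(N-1)$, so the arithmetic genus of
$C_F$ is
$$\gh=\tfrac12kN(N-1)-N+1 .$$

\begin{definition}\rm
Put $h=F_{\l y}^2-F_{\l\l}F_{yy}$. A polynomial $F\in\F$ is {\it admissible} if $hF_{yy}\ne0$ at every
singular point of $C_F$. Equivalently, the singular points are nodes $Q_1,\dots,Q_\delta$, and $\l$ is
a local parameter on both branches at each node. An admissible $F$ is a {\it model} of the covering
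$\L$ if $\L$ is the normalization of $C_F$ with its projection $\l$.
\end{definition}

We allow admissible polynomials to be reducible. A holomorphic family of admissible polynomials has
{\it constant type} if along it all nodes persist and all ramification points keep their indices.

\begin{lemma}\label{Lmodel}
If $kN\ge2g+3$, then every covering $\L$ has a model. Models of the nearby coverings in the Hurwitz
space can be chosen to form a family of constant type.
\end{lemma}

\Proof Take $y\in H^0(\L,{\cal O}(k\sum_j\infty_j))$. By the Riemann-Roch theorem, its restriction to
any effective divisor of degree at most $4$ can be prescribed. The characteristic polynomial of $y$
over $\C(\l)$ is a model unless one of the following happens:
\begin{enumerate}
\item two of the leading coefficients $c_j$ coincide, or $dy(P_m)=0$, or $y$ takes the same value at
$P_m$ and at another point over $\l_m$;
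\item $y$ takes the same value at three distinct points of a finite fiber, or both $y$ and $dy/d\l$
agree at two distinct unramified points of a finite fiber.
\end{enumerate}
The first case defines finitely many hyperplanes. The second defines one-parameter algebraic families
of subspaces of codimension $2$. Hence a generic $y$ gives a model. The first cohomology of our line
bundle vanishes, so $y$ extends holomorphically to nearby coverings. Admissibility is an open
condition, and the number of nodes $\delta=\gh-g$ stays constant.
\End

The inequality for $k$ serves only to guarantee existence. Our formulas hold for every model.

\begin{lemma}\label{Lres}
Let $F$ be admissible. The map $G\mapsto G\,d\l/F_y$ identifies $W_{k(N-1)-2}$ with the space of
differentials on the normalization of $C_F$ which are holomorphic except for simple poles with
opposite residues at the two preimages of each node. It identifies $W_{k(N-1)-1}$ with the space in
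which simple poles at the points $\infty_j$ are also allowed. The values of $G\in W_{k(N-1)-1}$ at
the nodes can be prescribed arbitrarily.
\end{lemma}

\Proof The differentials $G\,d\l/F_y$ have poles of the stated kind, with residues
$\pm G(Q_\nu)/\sqrt{h(Q_\nu)}$ at the nodes. Both maps are injective because $\deg_yG<N$. The source
and the target have dimension $\gh$ in the first case and $\gh+N-1$ in the second. Every component of
$C_F$ contains a point $\infty_j$, so in the second case the residues at the nodes are unconstrained.
\End

\subsection{A neighborhood of a nodal curve}

Let $F^0$ be admissible and let $F\in\F$ be close to it. Denote by $t_\nu(F)$ the value of $F$ at its
critical point near $Q_\nu$. At $F^0$ we have $dt_\nu(G)=G(Q_\nu)$. By Lemma \ref{Lres}, the functions
$t_1,\dots,t_\delta$ are therefore part of a coordinate system on $\F_c$ and on $\F$.

Apply the Weierstrass preparation theorem first in $y$ and then in $\l$. Near $Q_\nu$ this gives
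\begin{equation}\label{normal}
F=E(\l,y)\big(z^2-(\l-a)^2+4t\big),\qquad z=\frac{y-y_*(\l)}{e(\l)} .
\end{equation}
Here $E,e,y_*,a,t$ depend holomorphically on $F$, the functions $E$ and $e$ do not vanish, and
$t_\nu=4Et\,(1+o(1))$. In the coordinates $u=(\l-a+z)/2$ and $w=(\l-a-z)/2$ the curve becomes
\begin{equation}\label{uw}
uw=t,\qquad \l=a+u+w .
\end{equation}
For $t\ne0$ it has two simple ramification points $P_\pm$, where $u=w=\pm\sqrt t$. From
(\ref{normal}) we get
\begin{equation}\label{local}
F_\l=\mp4E\sqrt t,\quad F_{yy}=\frac{2E}{e^2}\quad\mbox{at }P_\pm;\qquad\quad
h=\frac{4E^2}{e^2},\quad F_{yy}=\frac{2E}{e^2}\quad\mbox{at the node, if }t=0 .
\end{equation}

Let $\gamma_\nu$ be the vanishing cycle $|u|={\rm const}$. Choose canonical bases $a_i,b_i$
($i\le g$) on the components of the normalization of $C_{F^0}$, where $g$ is the sum of their genera.
Choose a spanning tree of the dual graph, and let $a_{g+1},\dots,a_{\gh}$ be the cycles $\gamma_\nu$
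at the nodes outside the tree. If $F^0$ is irreducible, these are all the $\gamma_\nu$. On nearby
smooth curves complete these cycles to a canonical basis. In homology
$\gamma_\nu=\sum_{i>g}n_{\nu i}a_i$ for some vectors $n_\nu\in\Z^{\gh}$.

For both smooth and nodal curves define the $\gh\times\gh$ matrix
\begin{equation}\label{A}
\A(F)=\Big(\frac1{2\pi i}\oint_{a_n}\frac{\l^sy^j\,d\l}{F_y}\Big),\qquad
1\le n\le\gh,\quad s,j\ge0,\quad s+kj\le k(N-1)-2 .
\end{equation}
An empty determinant equals $1$. The next lemma is the standard description of a degenerating curve;
cf.\ \cite{Fay}, Chapter III.

\begin{lemma}\label{Ldeg}
The following holds for $F$ near $F^0$.
\begin{enumerate}
\item The matrix $\A(F)$ is holomorphic and invertible.
\item Away from the nodes, the Bergman kernel of the smooth curves $C_F$ extends holomorphically to
all $F$. On a nodal curve it has no poles at the preimages of the nodes. If all the $t_\nu$ vanish,
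it is the Bergman kernel of the normalization.
\item The period matrix of a smooth curve $C_F$ is
$\BB^0(F)+\frac1{2\pi i}\sum_\nu n_\nu n_\nu^T\ln t_\nu$. Here $\BB^0$ is holomorphic, and the upper
left $g\times g$ block of $\BB^0(F^0)$ is the period matrix of the normalization.
\end{enumerate}
\end{lemma}

\Proof 1. The contours $a_n$ avoid the nodes, so $\A$ is holomorphic. Suppose that a differential
from the first space of Lemma \ref{Lres} has zero $a$-periods on $C_{F^0}$. Then it has no residues,
so it is holomorphic on the normalization and hence zero.

2. Let $K$ be the dualizing sheaf of $C_F$ and $P$ a smooth point. Since $H^1(K(2P))=0$, the spaces
$H^0(K(2P))$ form a holomorphic vector bundle of rank $\gh+1$ over the pairs $(F,P)$. By part 1, the
leading coefficient at $P$ and the vanishing of the $a$-periods single out a holomorphic section
$B(\cdot,P)$ of this bundle. Its periods over all the $\gamma_\nu$ vanish, so it has no poles at the
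nodes.

3. By part 1, the normalized differential $v_i$ is $G\,d\l/F_y$ with $G$ holomorphic in $F$. In the
annulus (\ref{uw}) it has the form $f(u,w)\,du/u$ with $f$ holomorphic, and its period over
$\gamma_\nu$ is $n_{\nu i}$. Its integral across the annulus is therefore $n_{\nu i}\ln t/2\pi i$ plus a
holomorphic function of $F$. The cycle $b_j$ crosses this annulus $n_{\nu j}$ times, counted with
signs. For $i\le g$ the $v_i$ tend to the normalized differentials of the normalization.
\End

\begin{lemma}\label{Ltheta}
Let $\beta$ be a characteristic on the smooth curves near $C_{F^0}$, with quadratic form $q$. Then
$$\Theta[\beta](0)^8=O\Big(\prod_{\nu:\ q(\gamma_\nu)=1}|t_\nu|\Big)\qquad\mbox{as }F\to F^0 .$$
If $q(\gamma_\nu)=0$ for all $\nu$, then $\Theta[\beta](0)$ tends to the theta-constant of the
normalization with characteristic $(\beta_i',\beta_i'')_{i\le g}$. For $g=0$ this limit is $1$.
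\end{lemma}

\Proof The form $q$ is additive on the span of the $a$-cycles, so
$2\langle n_\nu,\mu\rangle\equiv q(\gamma_\nu)\pmod 2$ for $\mu\in\Z^{\gh}+\beta'$. The form
$\Im\BB^0(F^0)$ is positive on the common kernel of the $n_\nu$. Hence for small $\e>0$ the matrix
$\Im\BB^0-\frac{\ln\e}{2\pi}\sum n_\nu n_\nu^T$ is uniformly positive near $F^0$. The term of
(\ref{theta}) with index $\mu$ is thus bounded by
$$e^{-\kappa|\mu|^2}\prod_\nu|t_\nu/\e|^{\langle n_\nu,\mu\rangle^2/2},\qquad\kappa>0 .$$
This gives the estimate. If all $q(\gamma_\nu)$ vanish, then by dominated convergence exactly the
terms with $\mu_{g+1}=\dots=\mu_{\gh}=0$ survive in the limit.
\End

\subsection{Completely reducible curves}

Let $F=\prod_{i=1}^N(y-y_i(\l))$ with generic polynomials $y_i=c_i\l^k+\dots$, and put
$y_{ij}=y_i-y_j$, $c_{ij}=c_i-c_j$. This polynomial is admissible. It has no ramification points and
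$\delta=kN(N-1)/2$ nodes, one for each pair $i<j$ and each root $a$ of $y_{ij}$. At such a node
\begin{equation}\label{splitnode}
F_{yy}=2K_\nu,\qquad h=K_\nu^2d_\nu^2,\qquad\mbox{where}\quad
K_\nu=\prod_{l\ne i,j}y_{il}(a),\quad d_\nu=y_{ij}'(a).
\end{equation}
Let $U$ be the product, over $i<j$, of the Vandermonde determinants of the roots of $y_{ij}$. Let
$R=\prod_{i<j<l}\Res(y_{ij},y_{il})$ be the product of the resultants. Finally, let $X$ be the
determinant of the values at the nodes of the $\delta$ monomials in $W_{k(N-1)-1}$.

\begin{lemma}\label{Lsplit}
Up to signs,
$$\prod_\nu d_\nu=V^kU^2,\qquad\prod_\nu K_\nu=\frac{R^3}{V^{k(N-2)}},\qquad
X=\frac{UR^2}{V^{k(N-2)}},\qquad\det\A=\frac{V^{1-k}}{UR}.$$
\end{lemma}

\Proof The first formula is immediate. The product of the values of $y_{il}$ at the roots of $y_{ij}$
is $\Res(y_{ij},y_{il})/c_{ij}^k$. Up to sign this resultant is symmetric in $i,j,l$, and each pair
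belongs to $N-2$ triples. This gives the second formula.

To compute $X$, use the basis $\l^s\prod_{l<i}(y-y_l)$, where $1\le i<N$ and $0\le s<k(N-i)$. It is
unitriangular with respect to the monomials. Group the nodes according to their smaller index. The
matrix of values is then block triangular. The determinant of its $i$-th diagonal block is the
Vandermonde determinant of all the roots of $\prod_{j>i}y_{ij}$, multiplied by the values of
$\prod_{l<i}y_{il}$ at these roots. So $X$ is the product of $U$ and one factor
$\pm\Res(y_{ij},y_{il})^2/(c_{ij}c_{il}c_{jl})^k$ for each triple $i<j<l$.

Now consider the residues at all the nodes of the differentials $G\,d\l/F_y$, where $G$ runs through
the monomials of $W_{k(N-1)-1}$. Their determinant is $\pm X/\prod K_\nu d_\nu=\pm V^{-k}/(UR)$. By
the residue theorem on the components $y=y_i$, $i<N$, unimodular row operations replace the residues
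at the nodes of the spanning tree by the residues at $\infty_1,\dots,\infty_{N-1}$. The latter vanish
on $W_{k(N-1)-2}$. Hence the same determinant equals
$$\pm\det\A\cdot\det\Big(\frac{c_i^{\,j-1}}{\prod_{l\ne i}c_{il}}\Big)_{i,j=1}^{N-1}=\pm\frac{\det\A}{V}.$$
This proves the last formula.
\End

\section{The Bergman tau-function}

\subsection{A residue formula for the connection coefficients}

Consider a holomorphic one-parameter family of coverings with constant ramification indices. A dot
denotes the derivative with respect to the parameter; for functions on the covering it is taken at
fixed $\l$. A prime denotes $\p/\p\l$. Let $S=S_B(\l)$. For a local function $u$ on the covering which
depends holomorphically on the parameter, put
\begin{equation}\label{Om}
\xi_u=\frac{\dot u}{u'},\qquad\Omega_u=\Big(S\,\xi_u+\frac{u''}{2u'}\,\xi_u'\Big)d\l .
\end{equation}
In a domain where $u$ is a local coordinate, $\Omega_u$ is holomorphic outside the ramification
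points.

\begin{lemma}\label{LOm}
If $u$ is a local coordinate at $P_m$, then
$$\res_{P_m}\Omega_u=6\B_m\dot\l_m+\frac{r_m-1}2\Big(\ln\frac{du}{dx_m}(P_m)\Big)^{\textstyle\cdot}.$$
\end{lemma}

\Proof Write $x=x_m$, $r=r_m$ and $u=f(x,\sigma)$, where $\sigma$ is the parameter. Put
$\eta=f_\sigma/f_x$. Then $d\l=rx^{r-1}dx$ and
$$\xi_u=-\dot\l_m+rx^{r-1}\eta,\qquad S=\frac{S_B(x)}{r^2x^{2r-2}}+\frac{r^2-1}{2r^2x^{2r}} .$$
By (\ref{Bm}), the residue of $S\xi_u\,d\l$ is $6\B_m\dot\l_m+\frac12(r^2-1)\eta_x(0)$. Next,
$$\frac{u''}{u'}\,d\l=\Big(\frac{f_{xx}}{f_x}-\frac{r-1}x\Big)dx,\qquad\xi_u'=\eta_x+(r-1)\frac\eta x .$$
So the second term of $\Omega_u$ has residue $\frac12(r-1)(\eta f_{xx}/f_x-r\eta_x)|_{x=0}$. Add the
two residues and use $\eta_x+\eta f_{xx}/f_x=f_{x\sigma}/f_x$.
\End

\subsection{Calculation of the tau-function}

For an admissible polynomial $F$ put
\begin{equation}\label{T}
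T_m=\big(F_\l^{2r_m-1}\,\p_y^{r_m}F\big)^{\frac{r_m-1}{12r_m}}(P_m),\qquad
T(F)=V^{\frac{2kN-k-6}6}\prod_{m=1}^MT_m\prod_{\nu=1}^\delta\big(h^{\frac14}F_{yy}^{-\frac16}\big)(Q_\nu).
\end{equation}
None of the factors vanishes. The branches of the fractional powers are chosen locally and affect
only a constant factor.

\begin{theorem}\label{TB}
On every family of admissible polynomials of constant type we have $\varpi=d\ln(T\det\A)$. In
particular, on every Hurwitz space and for any holomorphic choice of models $F$,
\begin{equation}\label{tauB}
\tau_B=T(F)\,\det\A(F).
\end{equation}
\end{theorem}

On each family of constant type put $\Xi=\varpi-d\ln(T\det\A)$. One such family is the dense open set
$\F^\circ\subset\F$ of smooth curves with simple ramification points.

\begin{lemma}\label{LXi}
The form $\Xi$ is single-valued on $\F^\circ$ and extends holomorphically to all admissible
polynomials. The pullback of this extension to any family of constant type is the form $\Xi$ of that
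family.
\end{lemma}

\Proof A change of the canonical basis multiplies $\det\A$ by $\det(C\BB+D)$, where $C$ and $D$ are the
lower blocks of the symplectic matrix. It adds $-2\pi i\sum((C\BB+D)^{-1}C)_{ij}v_iv_j$ to the Bergman
kernel. By the Rauch formula $\p\BB_{ij}/\p\l_m=2\pi i\res_{P_m}(v_iv_j/d\l)$, it therefore adds
$d\ln\det(C\BB+D)$ to $\varpi$ (cf.\ \cite{KKZ}, Lemma 4). Thus $\Xi$ is single-valued on $\F^\circ$.

Near an admissible $F^0$ use the basis of cycles from Section 2.3. The forms $d\ln V$ and $d\ln\det\A$
are holomorphic. The rest of $\Xi$ is a sum of contributions from the neighborhoods of the
ramification points and of the nodes of $C_{F^0}$. We prove both assertions for each contribution.

\medskip
{\it A ramification point.} Near this point $F_\l\ne0$, and $y$ is a coordinate on all nearby curves.
Let $\Gamma$ be a small fixed circle around the point in the $y$-plane. At a ramification point $P_m$
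inside $\Gamma$ we have $(dy/dx_m)^{r_m}=-r_m!\,F_\l/\p_y^{r_m}F$. Hence
$$6\ln T_m=(r_m-1)\ln F_\l(P_m)-\frac{r_m-1}2\ln\frac{dy}{dx_m}(P_m)+{\rm const}.$$
The function $F_y$ on the curve vanishes at $P_m$ to order $r_m-1$. By Lemma \ref{LOm}, along any
family of constant type,
$$6\sum_{P_m\ {\rm inside}\ \Gamma}\big(\B_m\dot\l_m-(\ln T_m)^{\textstyle\cdot}\big)
=\frac1{2\pi i}\oint_\Gamma\Omega_y-\Big(\frac1{2\pi i}\oint_\Gamma\ln F_\l\;d\ln F_y\Big)^{\textstyle\cdot}.$$
By Lemma \ref{Ldeg}, the right-hand side is the value on $\dot F$ of a holomorphic one-form defined in
a full neighborhood of $F^0$. This form is the same for all families, which proves both assertions.

\medskip
{\it A node.} Use (\ref{uw}) and let $t\ne0$. Since $\l-\l_\pm=(u\mp\sqrt t)^2/u$, we have
$(du/dx_\pm)^2=\pm\sqrt t$ at $P_\pm$. Apply Lemma \ref{LOm} and the residue theorem in the annulus
$|u|,|w|\le\e$. Orienting each circle positively in its own coordinate, we get
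\begin{equation}\label{ann}
6\sum_\pm\B_\pm\dot\l_\pm+\frac{\dot t}{4t}
=\frac1{2\pi i}\oint_{|u|=\e}\Omega_u+\frac1{2\pi i}\oint_{|w|=\e}\Omega_u .
\end{equation}
On the second circle
$$\xi_u=\xi_w-\frac{\dot t}t\rho,\qquad\rho=\frac w{w'}=w-\frac tw,\qquad
\frac{u''}{u'}=\chi:=\frac{w''}{w'}-\frac{2w'}w .$$
The functions $\xi_w,\rho,\chi$ stay holomorphic on this circle at $t=0$. So the right-hand side of
(\ref{ann}) equals $\vartheta(\dot F)-I\dot t/t$, where the one-form $\vartheta$ and the function $I$,
$$\vartheta(\dot F)=\frac1{2\pi i}\oint_{|u|=\e}\Omega_u
+\frac1{2\pi i}\oint_{|w|=\e}\big(S\xi_w+\tfrac12\chi\xi_w'\big)d\l,\qquad
I=\frac1{2\pi i}\oint_{|w|=\e}\big(S\rho+\tfrac12\chi\rho'\big)d\l,$$
are holomorphic near $F^0$.

If $t=0$, then $u=\l-a$ on one branch and $w=\l-a$ on the other. By Lemma \ref{Ldeg}, $S$ is
holomorphic on both branches. Since $\rho=w$ and $\chi=-2/w$, we get $I=-1$. Along a family with
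$t\equiv0$ we also have $\xi_u=-\dot a$ on the first circle and $\xi_w=-\dot a$ on the second, so
$\vartheta$ vanishes. Therefore
\begin{equation}\label{node1}
\sum_\pm\B_\pm\,d\l_\pm=\frac{dt}{8t}+\frac16\Big(\vartheta-\frac{I+1}t\,dt\Big),
\end{equation}
where the last term is holomorphic and pulls back to zero on the hypersurface $t=0$.

On the other hand, (\ref{local}) gives
\begin{equation}\label{node2}
(T_+T_-)^{24}={\rm const}\cdot t^3\,\Phi,\qquad\Phi=\frac{E^4}{e^2}(P_+)\,\frac{E^4}{e^2}(P_-).
\end{equation}
The function $\Phi$ is even in $\sqrt t$, so it is holomorphic and nonzero near $F^0$. For $t=0$ it
equals $E^8/e^4={\rm const}\cdot h^6/F_{yy}^4$, evaluated at the node. By (\ref{node1}) and
(\ref{node2}), the form $\sum_\pm(\B_\pm d\l_\pm-d\ln T_\pm)$ is holomorphic. Its pullback to $t=0$ is
$-d\ln(h^{1/4}F_{yy}^{-1/6})$, which is the contribution of the node to $\Xi$.
\End

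\noindent{\bf Proof of Theorem \ref{TB}.}
The polynomials in $\F_c$ which are singular at a given point of $\C^2$ form an affine subspace of
codimension $3$. The value of $hF_{yy}$ at that point is not identically zero on this subspace, as
completely reducible polynomials show. Letting the point vary, we see that the non-admissible
polynomials have codimension at least $2$. By Lemma \ref{LXi} and the Hartogs theorem, $\Xi$ extends
holomorphically to $\F$.

The scaling (\ref{scale}) preserves $\varpi$ and multiplies $T\det\A$ by a constant, so it preserves
$\Xi$. Letting $\e\to0$, we find that $\Xi$ is the pullback of a form in the variables $c$ alone. It
is therefore enough to check that $\Xi$ vanishes on the family of Section 2.4, along which $c$ varies
freely. On this family $\varpi=0$. By (\ref{splitnode}) and Lemma \ref{Lsplit},
$$T\det\A={\rm const}\cdot V^{\frac{2kN-k-6}6}\Big(\frac{R^3}{V^{k(N-2)}}\Big)^{\frac13}
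\big(V^kU^2\big)^{\frac12}\,\frac{V^{1-k}}{UR}={\rm const}.$$
Thus $\Xi=0$ on $\F$ and, by Lemma \ref{LXi}, on every family of constant type.
\End

\begin{remark}\label{Rinf}\rm
Coverings with a fixed ramification profile over infinity reduce to the case above. Put
$\tilde\l=1/(\l-\l_0)$, where $\l_0$ is a fixed regular value. The quadratic differential $S\,d\l^2$ is
unchanged by this substitution, and $\B_m=-\frac16\res_{P_m}S\,d\l$. The expansion of $S$ in the proof
of Lemma \ref{LOm} then gives
$$\tau_B(\L,\l)=\tau_B(\L,\tilde\l)\prod_{\l_m\ne\infty}(\l_m-\l_0)^{\frac{r_m^2-1}{6r_m}},$$
and Theorem \ref{TB} applies to $\tilde\l$.
\end{remark}

\section{The theta-constants}

\subsection{Characteristics and symmetric matrices}

In this section $c$ is fixed. Let $\Y$ be the affine space of symmetric $N\times N$ matrices
$$Y(\l)={\rm diag}(c_1,\dots,c_N)\,\l^k+Y_{k-1}\l^{k-1}+\dots+Y_0 .$$
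Put $F_Y=\det(y-Y(\l))\in\F_c$, and let $H_Y(\l,y)$ be the adjugate matrix of $y-Y(\l)$. We call $Y$
admissible if $F_Y$ is admissible. In that case the corank of $y-Y(\l)$ at a node is $1$ or $2$,
because $F_{yy}\ne0$ there. We call it the corank of the node.

Suppose that the curve $F=F_Y=0$ is smooth. For $v\in\C^N$ put
\begin{equation}\label{om}
\omega_v=\langle v,H_Yv\rangle\,\frac{d\l}{F_y}.
\end{equation}
Since $dF\ne0$, the symmetric matrix $H_Y$ has rank one at every finite point of the curve. The same
holds for $H_Y/F_y$ at the points $\infty_j$. Locally such a matrix is $\phi\phi^T$ for a holomorphic
vector $\phi$. Hence the nonzero differentials $\omega_v$ have even divisors. The ratio
$\omega_v/\omega_{\tilde v}$ is the square of the meromorphic function
$\langle v,H_Y\tilde v\rangle/\langle\tilde v,H_Y\tilde v\rangle$. So all these differentials define
the same characteristic $\beta_Y$. By (\ref{q}), it is locally constant in $Y$.

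Conversely, let $F$ be a model of $\L$, and let $\beta$ be a characteristic on $\L$ with
$\Theta[\beta](0)\ne0$. Then $h^0(\beta)=h^1(\beta)=0$. So $\beta$ has a meromorphic section $\psi_j$
whose only pole is a simple pole at $\infty_j$, with $\psi_j^2/d\l\to1$ there. This section is unique
up to sign. It is a multiple of the Szeg\"o kernel, and it can be found by linear algebra from any
divisor of $\beta$. Put
\begin{equation}\label{Yb}
(Y_\beta)_{ij}(\l)=\sum_{l=1}^N\frac{y\,\psi_i\psi_j}{d\l}(\l^{(l)}).
\end{equation}

\begin{lemma}\label{LY}
We have $Y_\beta\in\Y$ and $F_{Y_\beta}=F$. All nodes have corank $2$, and
$\omega_v=(\sum v_j\psi_j)^2$ on $\L$.
\end{lemma}

\Proof The sum over the sheets of a differential which is holomorphic over $\C$ is holomorphic on
$\C$. So the entries of $Y_\beta$ are polynomials. The behavior at the points $\infty_l$ shows that
$Y_\beta\in\Y$. In the same way, the sum (\ref{Yb}) without the factor $y$ equals $\delta_{ij}$.

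Thus for generic $\l$ the matrix $\Psi_{il}=(\psi_i/\sqrt{d\l})(\l^{(l)})$ is orthogonal, and
$Y_\beta=\Psi\,{\rm diag}(y(\l^{(l)}))\,\Psi^T$. This gives $F_{Y_\beta}=F$ and
$(H_{Y_\beta})_{ij}=F_y\psi_i\psi_j/d\l$ on $\L$. The two columns of $\Psi$ which correspond to the
branches at a node are holomorphic there. Their limits are two orthonormal eigenvectors with the
same eigenvalue.
\End

\begin{lemma}\label{Lcodim}
The non-admissible matrices have codimension at least $2$ in $\Y$.
\end{lemma}

\Proof Translations of $\l$ and $y$ act on $\Y$. It is therefore enough to show that the matrices for
which the origin is a singular point with $hF_{yy}=0$ have codimension at least $4$.

The condition ${\rm corank}\,Y_0\ge3$ has codimension $6$. The condition ${\rm corank}\,Y_0=2$ defines an
irreducible set of codimension $3$. This set contains diagonal matrices with $hF_{yy}\ne0$ at the
origin, so its bad part has codimension at least $4$.

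Suppose that $\ker Y_0$ is spanned by one vector $v$. The origin is singular exactly when
$\langle v,v\rangle=\langle v,Y_1v\rangle=0$. For $k\ge2$, the point $[v]$ runs over a quadric of
dimension $N-2$, and each $[v]$ imposes $N+1$ independent linear conditions on $Y$. For $k=1$ we have
$Y_1={\rm diag}(c_j)$. Then $[v]$ runs over an intersection of two quadrics, of dimension $N-3$ (empty
if $N=2$), and each $[v]$ imposes $N$ conditions. In both cases we get codimension at least $3$. It
remains to see that, for each $v$, a generic $Y$ satisfying these conditions has $hF_{yy}\ne0$ at the
origin.

By the Schur complement formula, the quadratic part of $F_Y$ is a nonzero multiple of
$$Y_0^{-1}[\,yv-\l Y_1v\,]-\l^2\langle v,Y_2v\rangle .$$
Here $Y_2$ is the coefficient of $\l^2$, and $Y_0^{-1}[\,\cdot\,]$ is the quadratic form on $v^\perp$
inverse to $Y_0$. It can be any nondegenerate form on $v^\perp$.

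If $N\ge3$, the vectors $v,Y_1v\in v^\perp$ are independent for generic $Y$. For $k=1$ this holds
because no eigenvector of ${\rm diag}(c_j)$ is isotropic. A generic $Y_0$ then gives $hF_{yy}\ne0$. If
$N=2$ and $k\ge2$, then $v^\perp=\C v$, and we need only $\langle v,Y_2v\rangle\ne0$. This holds
generically for $k>2$, and follows from $c_1\ne c_2$ for $k=2$.
\End

\subsection{The discriminant and the Jacobian}

The spaces $\Y$ and $\F_c$ both have dimension $kN(N+1)/2$. As coordinates on $\Y$ we use the entries
$(Y_s)_{ij}$ with $i\le j$ and $0\le s<k$. Let $J(Y)$ be the Jacobian determinant of $Y\mapsto F_Y$, that
is, the determinant of the linear map $\dot Y\mapsto-{\rm tr}(H_Y\dot Y)\in W_{kN-1}$. Let $\Delta(F)$
be the product of the values of $F_\l$ at the solutions of $F=F_y=0$, counted with multiplicities. It
is holomorphic on $\F_c$ and vanishes exactly when $C_F$ is singular.

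Let $Y$ be admissible, and let $Q_\nu$ be a node of corank $2$. The corresponding eigenvalue of
$Y(\l(Q_\nu))$ has algebraic and geometric multiplicity $2$. So its eigenspace $L_\nu$ satisfies
$\C^N=L_\nu\oplus L_\nu^\perp$. The eigenvalues of the form $\langle\cdot,Y'(\l(Q_\nu))\,\cdot\rangle$ on
$L_\nu$ are the slopes of the two branches, and these are distinct. Let $e_\nu^+,e_\nu^-$ be an
orthonormal basis of $L_\nu$ which diagonalizes this form. For $Y=Y_\beta$ these vectors are the
values of $(\psi_j/\sqrt{d\l})_{j=1}^N$ at the two preimages of the node.

\begin{definition}\rm
Let all nodes of an admissible $Y$ have corank $2$. Using Lemma \ref{Lres}, choose polynomials
$G_\nu\in W_{kN-1}$ equal to $1$ at $Q_\nu$ and to $0$ at the other nodes. Denote by $\tilde J(Y)$ the
determinant of the linear map
\begin{equation}\label{Jt}
(\dot Y,\e_1,\dots,\e_\delta)\mapsto\Big(-{\rm tr}(H_Y\dot Y)+\sum_\nu\e_\nu G_\nu,\ \
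\big(\langle e_\nu^+,\dot Y(\l(Q_\nu))\,e_\nu^-\rangle\big)_{\nu=1}^\delta\Big)\in W_{kN-1}\oplus\C^\delta .
\end{equation}
Put $J_\beta=\tilde J(Y_\beta)$.
\end{definition}

If $\delta=0$, then $\tilde J=J$. The next lemma shows in particular that $\tilde J^2$ does not depend
on the choices made.

\begin{lemma}\label{LJ}
Let $Y^0$ be admissible. Near $Y^0$ the function $\Delta(F_Y)$ is not identically zero, and
$$\frac{J(Y)^2}{\Delta(F_Y)}\prod_{\nu:\ {\rm corank}\,Q_\nu=1}t_\nu(F_Y)$$
is holomorphic. If all nodes have corank $2$, the value of this function at $Y^0$ is
\begin{equation}\label{val}
\tilde J(Y^0)^2\,\prod_mF_\l(P_m)^{1-r_m}\prod_\nu\frac{F_{yy}^2}h(Q_\nu),\qquad F=F_{Y^0}.
\end{equation}
\end{lemma}

\Proof By (\ref{local}), at a node we have $F_\l(P_+)F_\l(P_-)\sim-16E^2t\sim-2ht_\nu/F_{yy}$. Hence
\begin{equation}\label{Del}
\Delta=\prod_mF_\l(P_m)^{r_m-1}\prod_\nu\Big(-\frac{2h}{F_{yy}}(Q_\nu)\,t_\nu\Big)\,(1+o(1)),
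\end{equation}
with all coefficients evaluated at $F_{Y^0}$. At a node of corank $1$ we have $H_{Y^0}(Q_\nu)\ne0$, so
the function $t_\nu(F_Y)$ has nonzero differential.

Let $Q_\nu=(\l_0,y_0)$ have corank $2$. Taking the Schur complement of the block $L_\nu^\perp$, we get
$F_Y=E_1\det Z$ near $(Q_\nu,Y^0)$. Here $Z$ is a holomorphic symmetric $2\times2$ matrix in the basis
$e_\nu^\pm$. It agrees to first order in $(\l,y,Y)$ with the $L_\nu$-block of $y-Y(\l)$. The value of
$E_1$ at the base point is $F_{yy}(Q_\nu)/2$.

The entries $Z_{11},Z_{22}$ are local coordinates in the $(\l,y)$-plane. For $Y=Y^0$ the entry $Z_{12}$
vanishes to second order at $Q_\nu$. Let $s_\nu(Y)$ be the value of $-Z_{12}$ at the point
$Z_{11}=Z_{22}=0$. Then at $Y^0$
$$ds_\nu(\dot Y)=\langle e_\nu^+,\dot Y(\l_0)\,e_\nu^-\rangle,$$
which is a nonzero functional. At the point $Z_{11}=Z_{22}=0$, the function
$F_Y=E_1(Z_{11}Z_{22}-Z_{12}^2)$ has value $-E_1s_\nu^2$, gradient $s_\nu\cdot o(1)$ and nondegenerate
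Hessian. Its critical value is therefore
\begin{equation}\label{ts}
t_\nu(F_Y)=-\tfrac12F_{yy}(Q_\nu)\,s_\nu^2\,(1+o(1)).
\end{equation}
The last factor is bounded, hence holomorphic. Now (\ref{Del}) shows that $\Delta(F_Y)\not\equiv0$.

Complete the $t_\nu$ to a coordinate system $(t,\zeta)$ on $\F_c$. Take the $\zeta$ to be affine
functions with $d\zeta(G_\nu)=0$, and let $\kappa$ be the Jacobian at $F_{Y^0}$ of the coefficients of
$F$ with respect to $(t,\zeta)$. Consider the Jacobian matrix of $Y\mapsto(t,\zeta)$. By (\ref{ts}), its
row $dt_\nu$ at a node of corank $2$ is $s_\nu$ times a holomorphic row, which equals
$-F_{yy}(Q_\nu)\,ds_\nu$ at $Y^0$. So $J$ is divisible by the product of these $s_\nu$. Together with
(\ref{Del}) and (\ref{ts}), this proves the holomorphy.

If all nodes have corank $2$, the value of $J/\prod s_\nu$ at $Y^0$ is
$\pm\kappa\det(ds,d\zeta)\prod F_{yy}(Q_\nu)$. In the same coordinates the map (\ref{Jt}) is
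$(\dot Y,\e)\mapsto(\e,d\zeta(\dot Y),ds(\dot Y))$, so $\tilde J=\pm\kappa\det(ds,d\zeta)$. Finally,
$\Delta\sim\prod F_\l(P_m)^{r_m-1}\prod h(Q_\nu)s_\nu^2$. This gives (\ref{val}).
\End

\subsection{The Thomae formula}

\begin{theorem}\label{TT}
Let $F$ be a model of an arbitrary covering $\L$, and let $\beta$ be an even characteristic with
$\Theta[\beta](0)\ne0$. Then $J_\beta\ne0$ and
\begin{equation}\label{Thomae}
\Theta[\beta](0)^8=2^{kN(N-1)}\,V^{2kN-4}\,\frac{(\det\A)^4}{J_\beta^2}\,
\prod_{m=1}^MF_\l(P_m)^{r_m-1}\prod_{\nu=1}^\delta\frac h{F_{yy}^2}(Q_\nu).
\end{equation}
\end{theorem}

\Proof On the set of $Y\in\Y$ with $\Delta(F_Y)\ne0$ consider the function
$$\Lambda(Y)=\frac{\Theta[\beta_Y](0)^8}{(\det\A(F_Y))^4}\cdot\frac{J(Y)^2}{\Delta(F_Y)}.$$
A change of the canonical basis multiplies both $\Theta[\beta_Y](0)^8$ and $(\det\A)^4$ by
$\det(C\BB+D)^4$. So $\Lambda$ is single-valued and holomorphic.

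Let $Y^0$ be admissible, and let $q$ be the quadratic form of $\beta_Y$ for $Y$ near $Y^0$. By
continuity, $q(\gamma_\nu)$ can be computed from (\ref{q}) and (\ref{om}) on a small circle around
$Q_\nu$ on one branch of the limiting curve. If the corank of $Q_\nu$ is $1$, then
$H_{Y^0}(Q_\nu)\ne0$. A generic $\omega_v$ then has a simple pole on the branch, and $q(\gamma_\nu)=1$.
If the corank is $2$, then $H_{Y^0}(Q_\nu)=0$, while ${\rm tr}\,H_{Y^0}=F_y$ has a simple zero on the
branch. A generic $\omega_v$ then has neither a zero nor a pole there, and $q(\gamma_\nu)=0$.

By Lemmas \ref{Ldeg}, \ref{Ltheta} and \ref{LJ}, the function $\Lambda$ is therefore bounded near
$Y^0$. By Lemma \ref{Lcodim} and the extension theorems of Riemann and Hartogs, $\Lambda$ is an entire
function on $\Y$.

Next we evaluate $\Lambda$ at a generic diagonal matrix $Y^0={\rm diag}(y_i(\l))$. All nodes have
corank $2$ and all components are rational, so the theta-constant tends to $1$. The vectors
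$e_\nu^\pm$ are coordinate vectors. We take $G_\nu\in W_{k(N-1)-1}$. The determinant of (\ref{Jt}) is
then a product of three factors:
\begin{itemize}
\item The off-diagonal entries of $\dot Y$ enter only through their values $\dot Y_{ij}(a)$ at the
roots of $y_{ij}$. They contribute $\pm U$.
\item The $G_\nu$ form a basis of $W_{k(N-1)-1}$ and contribute $\pm1/X$.
\item The diagonal entries give the polynomials $-\l^s\prod_{l\ne i}(y-y_l)$, $0\le s<k$. Modulo
$W_{k(N-1)-1}$ their matrix is block triangular with respect to the weight. Each of its $k$ diagonal
blocks is, up to sign, the coefficient matrix of the polynomials $\prod_{l\ne i}(y-c_l)$. They
contribute $\pm V^k$.
\end{itemize}
Thus $\tilde J=\pm UV^k/X=\pm V^{k(N-1)}/R^2$. By (\ref{val}), (\ref{splitnode}) and Lemma \ref{Lsplit},
\begin{equation}\label{const}
\Lambda(Y^0)=\frac{U^4R^4}{V^{4-4k}}\cdot\frac{V^{2k(N-1)}}{R^4}\cdot\frac{2^{kN(N-1)}}{V^{2k}U^4}
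=2^{kN(N-1)}V^{2kN-4}.
\end{equation}
Every undetermined sign enters here with an even exponent.

The scaling $Y(\l)\mapsto\e^kY(\l/\e)$ preserves the theta-constant and multiplies each of $\det\A$, $J$
and $\Delta$ by a fixed power of $\e$. So it multiplies $\Lambda$ by $\e^n$ for some $n$. It maps diagonal
matrices to diagonal ones, and hence $n=0$ by (\ref{const}). Letting $\e\to0$, we conclude that
$\Lambda$ equals the constant (\ref{const}) on all of $\Y$.

Finally, let $Y\to Y_\beta$. By Lemma \ref{LY}, all nodes of $Y_\beta$ have corank $2$, and $\omega_v$
tends to the square of a meromorphic section of $\beta$. By (\ref{q}), the characteristics $\beta_Y$ and
$\beta$ agree on the cycles $a_i,b_i$ with $i\le g$. By Lemma \ref{Ltheta},
$\Theta[\beta_Y](0)\to\Theta[\beta](0)$. So $\Lambda(Y_\beta)$ is the product of
$\Theta[\beta](0)^8/(\det\A)^4$ and (\ref{val}). Equating this product with (\ref{const}) proves the
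theorem.
\End

\begin{remark}\rm
The proof shows that $\Delta(F_Y)/J(Y)^2$ is a constant multiple of $\Theta[\beta_Y](0)^8/(\det\A)^4$.
The latter function is bounded near admissible points and is homogeneous under the scaling. Hence
$\Delta(F_Y)/J(Y)^2$ is a polynomial on $\Y$. It takes the place of the polynomial in the branch points
in the classical Thomae formula.
\end{remark}

\section{The Wirtinger tau-function}

\subsection{The formula in arbitrary genus}

For a model $F$ put
$$T_0(F)=V^{-\frac{k(N+1)}6}\prod_{m=1}^M\Big(\frac{\p_y^{r_m}F}{F_\l^{r_m+1}}\Big)^{\frac{r_m-1}{12r_m}}(P_m)\;
\prod_{\nu=1}^\delta F_{yy}^{\frac13}(Q_\nu).$$

\begin{theorem}\label{TW}
On every Hurwitz space, for any holomorphic choice of models and any even characteristic with
$\Theta[\beta](0)\ne0$, we have, locally and up to a constant factor,
\begin{equation}\label{taubeta}
\tau_B\,\Theta[\beta](0)^{-2}=T_0(F)\,J_\beta^{1/2}.
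\end{equation}
Wherever the Wirtinger tau-function is defined, it is given by
\begin{equation}\label{tauW}
\tau_W=T_0(F)\prod_{\beta\ {\rm even}}J_\beta^{\frac1{4^g+2^g}} .
\end{equation}
\end{theorem}

\Proof Divide (\ref{tauB}) by the fourth root of (\ref{Thomae}). The factors $\det\A$ and $h$ cancel,
and we get (\ref{taubeta}). There are $(4^g+2^g)/2$ even characteristics. So by (\ref{def}), $\tau_W$ is
the geometric mean of the functions (\ref{taubeta}).
\End

\subsection{Cyclic and two-fold coverings}

Let $F=y^N-\prod_{m=1}^{kN}(\l-\l_m)$ with distinct $\l_m$. There are no nodes, and $r_m=N$. Theorem
\ref{TB} gives
$$\tau_B=\det\A\prod_{m<n}(\l_m-\l_n)^{\frac{(N-1)(2N-1)}{6N}},$$
which for $N=2$ is (\ref{hyp}).

Now let $N=2$, so that $k=g+1$ and $V=2$. The nonvanishing even theta-constants correspond to the
factorizations $F=y^2-f_1f_2$ with monic polynomials $f_1,f_2$ of degree $k$. The corresponding matrix is
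$$Y_\beta=\frac12\begin{pmatrix}f_1+f_2&-i(f_1-f_2)\\-i(f_1-f_2)&-f_1-f_2\end{pmatrix}.$$
The Jacobian of the map $(f_1,f_2)\mapsto f_1f_2$ is $\pm\Res(f_1,f_2)$. Hence
$$J_\beta^2=(-4)^k\Res(f_1,f_2)^2,\qquad
\prod_mF_\l(P_m)=(-1)^k\,{\rm Disc}f_1\;{\rm Disc}f_2\;\Res(f_1,f_2)^2 .$$
Formula (\ref{Thomae}) becomes
$$\Theta[\beta](0)^8=\Big[\det\Big(\frac1{2\pi i}\oint_{a_n}\frac{\l^{s}d\l}y\Big)\Big]^4\,
{\rm Disc}f_1\;{\rm Disc}f_2 .$$
This is the classical Thomae formula with its constant.

For $g=2$, any two branch points are separated by $6$ of the $10$ factorizations. So the exponent of
$\l_m-\l_n$ in (\ref{tauW}) is $\frac6{20}-\frac14=\frac1{20}$, in agreement with \cite{KK}.

\subsection{Isomonodromic deformations}

The matrix $\Psi$ from the proof of Lemma \ref{LY} solves a Riemann-Hilbert problem with
quasi-permutation monodromies. According to \cite{Kor}, its Jimbo-Miwa tau-function is
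$\tau_{JM}=\Theta[\beta](0)\,\tau_B^{-1/2}$. Formula (\ref{taubeta}) turns this into the algebraic
expression
$$\tau_{JM}=T_0(F)^{-1/2}\,J_\beta^{-1/4}.$$
This extends to all genera the calculation made in \cite{KK} for coverings of genus zero.

\begin{thebibliography}{99}

\bibitem{BV} J. A. Ball, V. Vinnikov, Zero-pole interpolation for matrix meromorphic functions on a
compact Riemann surface and a matrix Fay trisecant identity, Amer. J. Math. 121 (1999), 841--888.

\bibitem{Beau} A. Beauville, Determinantal hypersurfaces, Michigan Math. J. 48 (2000), 39--64.

\bibitem{BR} M. Bershadsky, A. Radul, Fermionic fields on $Z_N$-curves, Comm. Math. Phys. 116 (1988),
689--700.

\bibitem{Cel} T. \"O. \c{C}elik, A Thomae-like formula: algebraic computations of theta constants,
arXiv:1901.08459.

\bibitem{Fay} J. Fay, Theta functions on Riemann surfaces, Lecture Notes in Math. 352, Springer, 1973.

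\bibitem{John} D. Johnson, Spin structures and quadratic forms on surfaces, J. London Math. Soc. (2) 22
(1980), 365--373.

\bibitem{KitKor} A. Kitaev, D. Korotkin, On solutions of the Schlesinger equations in terms of
$\Theta$-functions, Int. Math. Res. Not. 1998, no. 17, 877--905.

\bibitem{Klein} F. Klein, Zur Theorie der Abel'schen Functionen, Math. Ann. 36 (1890), 1--83.

\bibitem{KK} A. Kokotov, D. Korotkin, Tau-functions on Hurwitz spaces, arXiv:math-ph/0202034.

\bibitem{KK2} A. Kokotov, D. Korotkin, Isomonodromic tau-function of Hurwitz Frobenius manifolds and its
applications, Int. Math. Res. Not. 2006, Art. ID 18746.

\bibitem{KKZ} A. Kokotov, D. Korotkin, P. Zograf, Isomonodromic tau function on the space of admissible
covers, Adv. Math. 227 (2011), 586--600; arXiv:0912.3909.

\bibitem{KZ} Y. Kopeliovich, S. Zemel, Thomae formula for Abelian covers of $\mathbb{CP}^1$,
arXiv:1612.09104.

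\bibitem{Kor} D. Korotkin, Solution of matrix Riemann-Hilbert problems with quasi-permutation monodromy
matrices, Math. Ann. 329 (2004), 335--364.

\bibitem{Kor2} D. Korotkin, Bergman tau-function: from Einstein equations and Dubrovin-Frobenius
manifolds to geometry of moduli spaces, arXiv:1812.03514.

\bibitem{MT} K. Matsumoto, T. Terasoma, Degenerations of triple coverings and Thomae's formula,
arXiv:1001.4950.

\bibitem{Mum} D. Mumford, Theta characteristics of an algebraic curve, Ann. Sci. \'Ecole Norm. Sup. (4) 4
(1971), 181--192.

\bibitem{Nak} A. Nakayashiki, On the Thomae formula for $Z_N$ curves, Publ. RIMS 33 (1997), 987--1015.

\bibitem{PSV} D. Plaumann, B. Sturmfels, C. Vinzant, Quartic curves and their bitangents, J. Symbolic
Comput. 46 (2011), 712--733.

\bibitem{SB} N. I. Shepherd-Barron, Thomae's formulae for non-hyperelliptic curves and spinorial square
roots of theta-constants on the moduli space of curves, arXiv:0802.3014.

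\bibitem{Th} J. Thomae, Beitrag zur Bestimmung von $\vartheta(0,0,\dots,0)$ durch die Klassenmoduln
algebraischer Functionen, J. Reine Angew. Math. 71 (1870), 201--222.

\end{thebibliography}

\end{document}
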